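\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\COP}{\mathrm{COP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{When run-and-tumble thermal machines outperform passive ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of a Stirling cycle have suggested that a trapped run-and-tumble (RT) particle makes a worse engine, but a better refrigerator, than a passive particle. We study this comparison analytically at constant activity. For a stationary active force with spectrum $S(\omega)$, we prove a bound on the power gained from activity that holds for every stable periodic stiffness protocol, at any mass, speed and dimension. The bound vanishes when $S(\omega)/\omega$ is non-increasing, and for smooth spectra this condition is also necessary. If tumbles turn only the propulsion force, an RT engine therefore always delivers less work than the passive one. The refrigerator is worse as well, once all the heat given to the cold bath is counted. Active Ornstein-Uhlenbeck and active Brownian particles share these limitations. If tumbles also turn the velocity, both limitations disappear in a two-dimensional anisotropic trap, for every nonzero mass. We obtain the gain of the resulting engine in closed form, and construct a refrigerator that cools the cold bath with no net work from the trap. For both kinds of tumble, the coefficient of performance is monotonic in the active force.
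\end{abstract}

\section{Introduction}

A colloidal particle in a trap of variable stiffness is the standard model of a microscopic heat engine \cite{schmiedl,blickle}. After such an engine was operated in a bacterial bath \cite{krishnamurthy}, much effort went into deciding when activity improves its performance \cite{zakine,kumari2020,holubec,marathe}. Kumari and Lahiri \cite{KL} simulated an inertial run-and-tumble (RT) particle in a Stirling cycle with linear ramps. They found a lower efficiency than for a passive particle, and a higher coefficient of performance (COP) in the reversed cycle. They also reported a maximum of the COP as a function of the active force, and a qualitative difference from the active Ornstein-Uhlenbeck particle (AOUP).

Several general results are now available. Harmonic active engines can be mapped to passive ones through an effective temperature, which itself depends on the protocol \cite{holubec,marathe}. A second law for active cycles was derived in \cite{datta}; it contains an extra term of either sign. Liu, Datta and Barato \cite{liu} used it to exhibit RT refrigerators that exceed the Carnot COP or need no work. Their heat excludes the dissipation due to propulsion, and their work-free cycles use different activities in the two baths. Work can be drawn from a single bath by using walls \cite{ekeh}, self-aligning particles \cite{bernard}, or a bath whose effective temperature has a peak in frequency \cite{wulfert}. For slow or weak driving there are response theories and geometric bounds \cite{davis,litu}. To our knowledge, none of these works decides whether some finite-time protocol lets a harmonically trapped RT particle of constant activity outperform a passive one.

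In this work we show that the answer depends on what a tumble does to the velocity. When only the force is turned, no protocol succeeds. This follows from a bound valid for all stationary isotropic active forces (Theorem \ref{th:bound}), whose condition for vanishing is sharp (Theorem \ref{th:converse}). When the velocity is turned too, there are cycles that beat the passive engine (Theorem \ref{th:engine}) and refrigerators of unlimited COP (Theorem \ref{th:fridge}).

The proof of the bound borrows three known ideas. These are the conservation of wave action in parametric devices \cite{manley}, a trace inequality for indefinite forms \cite{kovac,liang}, and the estimate of available energy by rearrangement \cite{gardner,allahverdyan}. The spectral condition is a classical, open-system counterpart of the Gaussian passivity of Brown, Friis and Huber \cite{brown}. Frequency-resolved descriptions of driven linear machines with thermal baths appear in \cite{freitas}.

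Section 2 defines the engine and section 3 contains the results for it. Sections 4 and 5 do the same for the refrigerator. Section 6 summarizes and lists what remains open. Three technical steps are given in the appendices.

\section{The Engine Model}

We set $k_B=1$. The position $\bm r\in\mathbb R^d$ and velocity $\bm v=\dot{\bm r}$ obey
\begin{align}
 m\dot{\bm v}=-\gamma\bm v-K(t)\bm r+\bm f(t)+\sqrt{2\gamma T(t)}\,\bm\xi(t),
 \label{eom}
\end{align}
where $\bm\xi$ is unit Gaussian white noise. The stiffness $K(t)$ is a real symmetric matrix. It is piecewise continuously differentiable and may jump. The temperature is piecewise constant, and both $K$ and $T$ have period $\tau=2\pi/\Omega$. The Stirling engine of \cite{KL} has $K=k(t)\mathbb I$, with $k$ falling linearly from $k_0$ to $k_0/2$ at temperature $T_h$ and returning at $T_c<T_h$.

A protocol is called \emph{stable} if the second moments of $\bm r$ and $\bm v$ decay exponentially when $\bm f=0$ and $T=0$. We consider stable protocols, and take all averages in the periodic state. Unless stated otherwise, the activity is present throughout the cycle.

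\subsection{Two rules for tumbling}

For an RT particle in $d=1$ or $2$, $\bm f=F\bm n$, where $\bm n$ is a uniformly distributed unit vector. Tumbles occur at the Poisson rate $1/\tau_p$. Each rotates $\bm n$ by an independent angle $\phi$ with an even distribution; in one dimension $\phi\in\{0,\pi\}$. Define
\begin{align}
 \alpha=\frac{1-\av{\cos\phi}}{\tau_p}>0,\qquad \beta=\frac{\av{\sin^2\phi}}{\tau_p}.
\end{align}
In two dimensions, total reorientation gives $(\alpha,\beta)\tau_p=(1,1/2)$. The distribution $\frac14\cos(\phi/2)$ used in \cite{KL} gives $(2/3,8/15)$.

With inertia one must also say what happens to the velocity.
\begin{itemize}
 \item {\bf Rule I:} a tumble leaves $\bm v$ unchanged. This is the usual inertial RT particle \cite{dutta}, and for $m=0$ it is the usual overdamped one.
 \item {\bf Rule II:} a tumble rotates $\bm v$ by the same angle as $\bm n$. The kinetic energy is unchanged.
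\end{itemize}
Ref.~\cite{KL} does not write out its velocity update, but its tumbles degrade the velocity correlations even at $F=0$. Under rule II, a free particle with $F=0$ has $\av{v_i(t)v_i(0)}=(T/m)e^{-(\gamma/m+\alpha)t}$. For total reorientation this integrates to Eq.~(9) of \cite{KL}. We therefore regard rule II as the closer description of those simulations.

\subsection{Work and heat}

The mean work done on the particle by the trap in one cycle is \cite{sekimoto}
\begin{align}
 W=\frac12\oint\av{\bm r\cdot dK\,\bm r}=-\int_0^\tau\av{\bm v\cdot K\bm r}\,dt .
 \label{work}
\end{align}
The output of an engine is $-W$. We need two notions of the heat released during a stroke:
\begin{align}
 Q=\gamma\int\Big(\av{v^2}-\frac{d}{m}\,T\Big)dt,\qquad
 \tilde Q=-\int\av{\bm v\cdot K\bm r}\,dt .
 \label{heat}
\end{align}
The first, used for $m>0$, is the energy that friction and thermal noise actually transfer to the bath. The second is the work minus the change in potential energy. It is the heat used in \cite{KL} and, for overdamped motion, in \cite{liu}. Subscripts $h$ and $c$ denote the hot and cold strokes. The efficiency of \cite{KL} is $\tilde\eta=W/\tilde Q_h$.

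\section{Results and Discussions for the RT Engine}

\subsection{Dependence on the active force}

\begin{proposition}\label{pr:split}
Under either rule,
\begin{align}
 W=W_0+W_a,\qquad Q=Q_0+Q_a,\qquad \tilde Q=\tilde Q_0+\tilde Q_a,
 \label{split}
\end{align}
where the subscript $0$ denotes the value at $F=0$, the active parts are proportional to $F^2$, and $Q_a\ge0$ on every stroke. This remains true if the activity is switched off during part of the cycle.
\end{proposition}

\begin{proof}
Fix the history of $\bm n$ and of the tumbles. The dynamics is then linear, so $\bm r=\bm r_0+\bm r_a$, with $\bm r_0$ driven by $\bm\xi$ alone and $\bm r_a\propto F$ driven by $\bm f$ alone. Given the history, $\bm r_a$ is deterministic and $\bm r_0$ has zero mean. The cross terms in Eqs.~\eqref{work} and \eqref{heat} therefore vanish, and $Q_a=\gamma\int\av{v_a^2}dt$.
\end{proof}

Under rule I the machine with $F=0$ is the passive one, and the same splitting holds for any force $\bm f$ that is independent of $\bm\xi$ and unaffected by the motion. The active parts then depend only on the covariance of $\bm f$, as is well known \cite{zakine,holubec}. An RT particle obeying rule I, an AOUP and an active Brownian particle with equal covariances thus have identical mean work and heat.

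\subsection{A bound on the work for all protocols}

In this subsection and the next, $d$ is arbitrary, $m\ge0$, and the velocity is never turned. Identical particles joined by springs are included, by taking $\bm r$ to list all their coordinates. The force is any stationary process of the kind just described, with
\begin{align}
 \av{f_i(t)f_j(t')}=\delta_{ij}\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,S(\omega)e^{i\omega(t-t')},
\end{align}
where $S\ge0$ is even and integrable. For $\omega>0$ and $y>0$ put
\begin{align}
 \nu(\omega)=\frac{S(\omega)}{\omega},\qquad E_y=\{\omega>0:\nu(\omega)>y\}.
\end{align}
Since $y\int_{E_y}\omega\,d\omega\le\int_0^\infty S\,d\omega$, each $E_y$ has finite length $|E_y|$. Let $\nu^*$ be the non-increasing rearrangement of $\nu$, defined by $\{\nu^*>y\}=(0,|E_y|)$.

\begin{theorem}\label{th:bound}
For every stable protocol and every $m\ge0$,
\begin{align}
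 -\frac{W_a}{\tau}\le\frac{d}{4\pi\gamma}\int_0^\infty\omega\,[\nu(\omega)-\nu^*(\omega)]\,d\omega .
 \label{bound}
\end{align}
In particular, $W_a\ge0$ if $S(\omega)/\omega$ is non-increasing. If it is continuous and strictly decreasing, then $W_a>0$ unless $K$ is constant.
\end{theorem}

\begin{proof}
{\bf Step 1 (resolution in frequency).} For a complex force $u(t)$, let $x(t)$ be the bounded solution of
\begin{align}
 m\ddot x+\gamma\dot x+K(t)x=u .
 \label{det}
\end{align}
Write $\omega_n=\omega+n\Omega$, and let $u=\sum_nu_ne^{i\omega_nt}$ be a finite sum. By stability the bounded solution is unique. It is therefore $e^{i\omega t}$ times a periodic function, $x=\sum_nx_ne^{i\omega_nt}$. With a bar for the average over a period, and $e_j$ for the coordinate vectors, define
\begin{align}
 P[u]=-\Re\overline{\dot x^\dagger Kx},\qquad p(\omega)=\sum_{j=1}^dP[e^{i\omega t}e_j].
\end{align}
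The function $p$ is even because $K$ is real. It is bounded and continuous because the Green function of Eq.~\eqref{det} decays exponentially. Expressing $\bm r_a$ through this Green function in Eq.~\eqref{work} gives
\begin{align}
 \frac{W_a}{\tau}=\frac1\pi\int_0^\infty S(\omega)\,p(\omega)\,d\omega .
 \label{spectral}
\end{align}
In general $p$ takes both signs, so we must compare different frequencies.

{\bf Step 2 (two balance laws).} Multiply Eq.~\eqref{det} by $\dot x^\dagger$, average, and take the real part. Then multiply it by $x^\dagger$, average, and take the imaginary part. Since $x^\dagger Kx$ and $\overline{x^\dagger\ddot x}=-\overline{|\dot x|^2}$ are real, we get
\begin{align}
 P[u]=\gamma\overline{|\dot x|^2}-\Re\overline{\dot x^\dagger u},\qquad
 \gamma\sum_n\omega_n|x_n|^2=\Im\sum_nx_n^\dagger u_n .
 \label{balance}
\end{align}
Introduce the outgoing signal $z=u-2\gamma\dot x$. Its Fourier coefficients satisfy
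\begin{align}
 |z_n|^2=|u_n|^2+4\gamma\omega_n\left(\gamma\omega_n|x_n|^2-\Im x_n^\dagger u_n\right).
\end{align}
Take $0<\omega<\Omega$, so that no $\omega_n$ vanishes. On square-summable sequences define the Hermitian forms
\begin{align}
 H(z)=\sum_n|z_n|^2,\qquad J(z)=\sum_n\frac{|z_n|^2}{\omega_n}.
 \label{forms}
\end{align}
Eqs.~\eqref{balance} become
\begin{align}
 H(z)=H(u)+4\gamma P[u],\qquad J(z)=J(u).
 \label{MR}
\end{align}
The second identity is a Manley-Rowe relation. The map $u\mapsto z$ is linear, so by polarization it also preserves $J$-orthogonality.

{\bf Step 3 (a set of frequencies).} Let $E=E_y$. For almost every $\omega\in(0,\Omega)$, the set $N=\{n:|\omega_n|\in E\}$ is finite. Say that it contains $n_+$ positive and $n_-$ negative frequencies. The inputs
\[
 u=|\omega_n|^{1/2}e^{i\omega_nt}e_j,\qquad n\in N,\quad 1\le j\le d,
\]
are $J$-orthogonal, with $J(u)=\operatorname{sgn}\omega_n$ and $H(u)=|\omega_n|$. Their outputs are $J$-orthogonal with the same values of $J$. Lemma \ref{lem} of Appendix A states that the sum of $H$ over such a family is at least what it would be if the family occupied the lowest frequencies of each sign. With Eq.~\eqref{MR}, this reads
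\begin{align}
 \sum_{n\in N}|\omega_n|\,[\,d+4\gamma p(\omega_n)\,]\ \ge\ d\sum_{n=-n_-}^{n_+-1}|\omega_n| .
 \label{comb}
\end{align}

Now integrate over $\omega\in(0,\Omega)$. The left side becomes $2\int_E\omega\,[d+4\gamma p]\,d\omega$. On the right, the positive frequencies sweep out a subset of $(0,\infty)$ of length $\int_0^\Omega n_+\,d\omega=|E|$. The integral of $\omega$ over any such set is at least $|E|^2/2$. The same holds for the negative frequencies. Hence
\begin{align}
 \int_{E_y}\omega\,p(\omega)\,d\omega\ \ge\ -\frac{d}{4\gamma}\left(\int_{E_y}\omega\,d\omega-\frac{|E_y|^2}{2}\right).
 \label{level}
\end{align}

{\bf Step 4 (sum over levels).} We have $S(\omega)=\omega\int_0^\infty\mathbf 1_{E_y}(\omega)\,dy$ and $\int_0^\infty\omega\nu^*d\omega=\frac12\int_0^\infty|E_y|^2dy$. Integrating Eq.~\eqref{level} over $y$ and using Eq.~\eqref{spectral} gives Eq.~\eqref{bound}. The integrals may be exchanged because $S$ is integrable and $p$ is bounded.

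{\bf Step 5 (strictness).} Let $\nu$ be continuous and strictly decreasing. Then $E_y=(0,\Lambda)$, where $\Lambda$ depends continuously on $y$ and takes every positive value. Eq.~\eqref{level} says that $\int_0^\Lambda\omega p\,d\omega\ge0$. If $W_a=0$, all these integrals vanish, so $p\equiv0$. For the constant force $u=e_j$, Eq.~\eqref{balance} gives $P=\gamma\overline{|\dot x|^2}$. Thus $p(0)=0$ forces each response $x^{(j)}$ to be constant. Then $K(t)x^{(j)}=e_j$ for all $j$, and $K$ is constant.
\end{proof}

For rule I the force covariance is $\delta_{ij}(F^2/d)e^{-\alpha|t-t'|}$, so that
\begin{align}
 \nu(\omega)=\frac{2\alpha F^2/d}{\omega(\alpha^2+\omega^2)} ,
\end{align}
which is strictly decreasing. Since $W_0\ge0$ at constant temperature by the second law, we obtain the following.

\begin{corollary}\label{co:engine}
Consider an RT particle obeying rule I, an AOUP or an active Brownian particle, with constant nonzero activity. For every non-constant stable $K(t)$ and every $T(t)$, it delivers strictly less work and power than a passive particle under the same protocol. At constant temperature it delivers none.
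\end{corollary}

The example in the main text of \cite{litu} is an overdamped active Brownian particle of constant speed in the potential $\lambda_1(x^2+y^2)/2+\lambda_2xy$. It is reported to yield work at constant temperature, which Corollary \ref{co:engine} excludes for the model as stated. For slow cycles this can be seen directly. The variance of each coordinate $(x\pm y)/\sqrt2$ depends only on its own stiffness $\lambda_1\pm\lambda_2$, so the quasistatic work around a closed loop is zero. This remark does not concern the general formalism of \cite{litu}.

\subsection{Necessity of the spectral condition}

\begin{theorem}\label{th:converse}
Let $S$ be continuously differentiable on $(0,\infty)$. Then $W_a\ge0$ for all masses and all stable protocols if and only if $S(\omega)/\omega$ is non-increasing.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{th:bound}. Suppose that $\nu'(\omega_r)>0$ for some $\omega_r>0$. Choose $\Omega<\omega_r/2$ so small that $\nu$ increases strictly on $[\omega_r-2\Omega,\omega_r+2\Omega]$. Take $K=(m\omega_r^2+\epsilon\cos\Omega t)\mathbb I$, which is stable for small $\epsilon$, and put $\chi(\omega)=[m(\omega_r^2-\omega^2)+i\gamma\omega]^{-1}$.

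For $u=e^{i\omega t}e_j$, Eqs.~\eqref{balance} give $P=\gamma\sum_n\omega_n(\omega_n-\omega)|x_n|^2$. To leading order, $x_{\pm1}=-\frac\epsilon2\chi(\omega\pm\Omega)\chi(\omega)e_j$. The expansion in $\epsilon$ converges uniformly in $\omega$, since $\chi$ and $\omega\chi$ are bounded. Eq.~\eqref{spectral}, after a shift of $\omega$ in the term $n=-1$, becomes
\begin{align}
 \frac{W_a}{\tau}=\frac{\gamma\Omega\epsilon^2d}{8\pi}\int_{-\infty}^\infty|\chi(\omega)\chi(\omega+\Omega)|^2
 \big[(\omega+\Omega)S(\omega)-\omega S(\omega+\Omega)\big]d\omega+O(\epsilon^3).
\end{align}
For $\omega>0$ the bracket equals $\omega(\omega+\Omega)[\nu(\omega)-\nu(\omega+\Omega)]$. It is also invariant under $\omega\to-\Omega-\omega$. Hence it is negative and bounded away from zero near the four points $\pm\omega_r$ and $\pm\omega_r-\Omega$.

As $m\to\infty$, the weight $m^4|\chi(\omega)\chi(\omega+\Omega)|^2$ increases to
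\[
 (\omega_r^2-\omega^2)^{-2}\,[\omega_r^2-(\omega+\Omega)^2]^{-2}.
\]
This limit is non-integrable at exactly those four points, and the contribution from outside their neighbourhoods stays bounded. By monotone convergence the integral is negative for large $m$. Fixing such an $m$ and taking $\epsilon$ small gives $W_a<0$.
\end{proof}

As an example, take total reorientations after runs of \emph{fixed} duration $\tau_p$, with a random initial phase. The covariance is proportional to $\max(0,1-|t|/\tau_p)$, and $S\propto(1-\cos\omega\tau_p)/\omega^2$ rises again after its first zero. For suitable $m$ and large $F$, this particle yields work at constant temperature. Regular runs thus play the role of the spectral peak in the Otto cycle of \cite{wulfert}.

\subsection{Work of a 2d engine under rule II}

Let $K=\mathrm{diag}(k_1,k_2)$ with $k_i>0$, and let $m>0$. Define
\[
 X_i=\av{r_i^2},\quad C_i=\av{r_iv_i},\quad V_i=\av{v_i^2},\quad a_i=\av{r_in_i},\quad b_i=\av{v_in_i}.
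\]
Let $j$ denote the index other than $i$. On average, a tumble multiplies $C_i$ and $a_i$ by $\av{\cos\phi}$. It sends $V_i$ to $V_i-\av{\sin^2\phi}(V_i-V_j)$, and acts on $b_i$ in the same way. Terms odd in $\phi$ drop out. Adding the evolution under Eq.~\eqref{eom} gives a closed system:
\begin{align}
 \dot X_i&=2C_i,\nonumber\\
 m\dot C_i&=mV_i-(\gamma+m\alpha)C_i-k_iX_i+Fa_i,\nonumber\\
 m\dot V_i&=-2\gamma(V_i-T/m)-2k_iC_i+2Fb_i-m\beta(V_i-V_j),\nonumber\\
 \dot a_i&=b_i-\alpha a_i,\nonumber\\
 m\dot b_i&=-\gamma b_i-k_ia_i+F/d-m\beta(b_i-b_j).
 \label{moments}
\end{align}
It holds for $d=1$ as well, with $\beta=0$. To obtain rule I, set $\beta=0$, delete $-m\alpha C_i$ from the second line, and add $-m\alpha b_i$ to the last.

We use the dimensionless quantities
\begin{align}
 \kappa_i=\frac{k_i}{\gamma\alpha},\qquad M=\frac{m\alpha}{\gamma},\qquad \mu=\frac{m\beta}{\gamma},
\end{align}
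together with
\begin{align}
 c=1+2\mu,\qquad c'=1+\frac{2(1+M)(1+\mu)}{M},\qquad
 D=(\kappa_1+1+\mu)(\kappa_2+1+\mu)-\mu^2 .
\end{align}

\begin{theorem}\label{th:engine}
Take rule II in $d=2$, with $m,\beta,F>0$. Let $(\kappa_1,\kappa_2)$ and $T$ be fixed functions of $t/\tau$. Suppose that the stiffnesses run continuously and counterclockwise around a region $\mathcal R$, inside the open positive quadrant. For large $\tau$ the protocol is stable, and
\begin{align}
 W=W_{\rm passive}+\frac{F^2m^2\beta}{8\gamma^2(\gamma+m\beta)}
 \iint_{\mathcal R}\frac{(\kappa_2-\kappa_1)(cc'-\kappa_1\kappa_2)}{\kappa_1\kappa_2D^2}\,d\kappa_1d\kappa_2+O(1/\tau).
 \label{gain}
\end{align}
Consequently, every sufficiently slow clockwise loop in the domain $\kappa_1<\kappa_2$, $\kappa_1\kappa_2<cc'$ delivers more work than the passive and AOUP engines. It delivers work even at constant temperature.
\end{theorem}

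\begin{proof}
We first solve Eqs.~\eqref{moments} at fixed parameters. There $C_i=0$ and $a_i=b_i/\alpha$. Writing $b_i=FB_i/2\gamma$, the last line gives $(1+\kappa_i)B_i+\mu(B_i-B_j)=1$, so $B_i=(\kappa_j+c)/D$. The third line gives
\begin{align}
 V_i=\frac Tm+\frac{F^2}{2\gamma^2}\left[B_i+\frac{\mu}{2(1+\mu)}(B_j-B_i)\right].
\end{align}
With $\zeta=M\mu/[2(1+\mu)]$, the second line gives
\begin{align}
 k_iX_i=T+\frac{F^2}{2\gamma\alpha}\Theta_i,\qquad \Theta_i=(1+M-\zeta)B_i+\zeta B_j .
 \label{steady}
\end{align}
Appendix B shows that slow protocols are stable, and that inserting these values in Eq.~\eqref{work} makes an error $O(1/\tau)$. The term $T$ reproduces the passive work to this accuracy. The remainder is $(F^2/4\gamma\alpha)\oint\sum_i\Theta_i\,d\kappa_i/\kappa_i$.

With $\partial_i=\partial/\partial\kappa_i$, we have
\[
 \partial_2B_1=-\frac{\mu(\kappa_1+c)}{D^2},\qquad \partial_2B_2=-\frac{(\kappa_1+c)(\kappa_1+1+\mu)}{D^2}.
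\]
It follows that
\begin{align}
 \partial_2\Theta_1=-\frac{\zeta(\kappa_1+c)(\kappa_1+c')}{D^2},\qquad
 \kappa_1\partial_1\Theta_2-\kappa_2\partial_2\Theta_1=\frac{\zeta(\kappa_2-\kappa_1)(cc'-\kappa_1\kappa_2)}{D^2}.
 \label{curl}
\end{align}
Green's theorem now gives Eq.~\eqref{gain}. The comparison with the AOUP follows from Corollary \ref{co:engine}. At constant temperature, $W_{\rm passive}=O(1/\tau)$.
\end{proof}

The first of Eqs.~\eqref{curl} shows the mechanism. Tumbles carry momentum from one axis to the other, so stiffening the trap along one axis lowers the effective temperature $k_iX_i$ of the other. The transverse stiffness acts as a thermostat. Under rule I this coupling is absent. The gain is of order $m^2$ at small mass, in agreement with Theorem \ref{th:bound} for overdamped motion.

The efficiency can be raised as well. Take a clockwise rectangle in the domain of Theorem \ref{th:engine}, and attach the hot bath only on the edge along which $\kappa_1$ decreases. Both $B_i$ increase along this edge, and $0<\zeta<M$, so both $X_i$ increase. In the slow limit, $-\tilde Q_h=\frac12\sum_i\int k_i\,dX_i$ and $-W$ therefore tend to positive values as $T_h\to T_c$. For a small temperature difference, $\tilde\eta$ then exceeds $1-T_c/T_h$, and hence the passive efficiency. The extra energy is supplied by the propulsion, which $\tilde\eta$ does not count.

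\subsection{Efficiency in an isotropic trap}

For $K=k\mathbb I$, the stationary solution of the moment equations is $k\av{r^2}=Td+g(k)$, where
\begin{align}
 g(k)=\frac{F^2(1+M)}{k+\gamma\alpha(1+M)}\quad\text{(rule I)},\qquad
 g(k)=\frac{F^2(1+M)}{k+\gamma\alpha}\quad\text{(rule II)}.
\end{align}
In a slow Stirling cycle, $g$ does no net work. On the expansion it adds $G/2$ to $-\tilde Q$, with
\begin{align}
 G=g(k_0/2)-g(k_0)+\int_{k_0/2}^{k_0}\frac{g(k)}{k}\,dk>0 .
\end{align}
Writing $\Delta T=T_h-T_c$, we find
\begin{align}
 \lim_{\tau\to\infty}\tilde\eta=\frac{\Delta T\ln2}{\Delta T+T_h\ln2+G/d}.
 \label{etaslow}
\end{align}
Under both rules, a sufficiently slow, fully active Stirling engine is thus less efficient than the passive one. This is the ordering observed in \cite{KL}. Appendix C shows that under rule II a weak sinusoidal modulation of an isotropic trap also has $W_a>0$, at every frequency and mass. Theorem \ref{th:engine} shows that the ordering does not extend to anisotropic traps.

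\section{The Refrigerator Model}

The refrigerator obeys Eq.~\eqref{eom} with $m>0$, and $T(t)$ takes the two values $T_h>T_c>0$. The Stirling refrigerator of \cite{KL} compresses from $k_0/2$ to $k_0$ at $T_h$ and expands at $T_c$. We allow any stable protocol. The two heats in Eq.~\eqref{heat} lead to two figures of merit,
\begin{align}
 \widetilde{\COP}=-\frac{\tilde Q_c}{W},\qquad \COP=-\frac{Q_c}{W}.
\end{align}
Each is used when $W>0$ and the corresponding heat is negative. The first is the one studied in \cite{KL}. The second measures the energy that really leaves the cold bath. Both treat the propulsion as free of cost.

\section{Results and Discussions for the RT Refrigerator}

\subsection{Dependence of the COP on the active force}

By Proposition \ref{pr:split}, each figure of merit is a ratio of two affine functions of $F^2$. The conditions for refrigeration are linear inequalities in $F^2$, so they define an interval on which the denominator does not vanish. Such a ratio is monotonic on that interval.

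\begin{corollary}
Under either rule, with full or partial activity, $\COP$ and $\widetilde{\COP}$ are monotonic functions of $F\ge0$ throughout their ranges of refrigeration.
\end{corollary}

The maximum near $F=0.5$ reported in \cite{KL} therefore cannot occur for either rule. It must come from numerical error or from a different velocity update.

For the slow, fully active Stirling refrigerator, the calculation leading to Eq.~\eqref{etaslow} gives
\begin{align}
 \lim_{\tau\to\infty}\widetilde{\COP}=\frac{T_c\ln2-\Delta T+G/d}{\Delta T\ln2}.
\end{align}
The same term $G$ that lowers $\tilde\eta$ raises $\widetilde{\COP}$, without limit as $F$ grows. This machine does not cool its bath, however. By Eqs.~\eqref{moments}, the stationary heat current into the bath is $F\sum_ib_i=\alpha g(k)/(1+M)>0$. Hence $Q_c$ is positive for slow cycles and grows in proportion to $\tau$. We now ask whether activity can improve actual cooling.

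\subsection{COP under rule I}

\begin{corollary}\label{co:fridge}
Take any of the particles of Corollary \ref{co:engine} and any stable protocol. If $Q_c<0$, the passive particle also refrigerates under this protocol, and
\begin{align}
 \COP<\COP_{\rm passive}\le\frac{T_c}{T_h-T_c}.
\end{align}
\end{corollary}

\begin{proof}
Proposition \ref{pr:split} gives $-Q_{c,0}\ge-Q_c>0$. The second law for the passive particle gives $W_0\ge-Q_{c,0}\,\Delta T/T_c>0$. In particular $K$ is not constant, so $W>W_0$ by Theorem \ref{th:bound}.
\end{proof}

\subsection{COP of a 2d refrigerator under rule II}

\begin{theorem}\label{th:fridge}
Take rule II in $d=2$, with any $m,\beta,F>0$ and $T_h>T_c>0$. There is a $q>0$ such that, for every real number $w$, some stable protocol at constant activity has $W=w$ and $Q_c\le-q$. In particular the COP is unbounded, and the cold bath can be cooled while the trap does no net work or receives work.
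\end{theorem}

\begin{proof}
{\bf Step 1 (a cooling stroke).} Start in the stationary state with $K=k\mathbb I$ and temperature $T_h$. At $t=0$, lower the stiffness to $\delta k$, where $\delta=T_c/4T_h$. Put $\omega=(\delta k/m)^{1/2}$ and $s=\omega t$. In the variables
\[
 m\omega^2X_i,\quad m\omega C_i,\quad mV_i,\quad m\omega a_i,\quad mb_i,
\]
Eqs.~\eqref{moments} are those of an undamped, unforced oscillator of unit frequency in the time $s$, up to coefficients and sources of order $1/\omega$. This holds for either bath. By the stationary solution found above, the initial values tend to $(\delta T_h,0,T_h,0,0)$ as $k\to\infty$. Therefore
\begin{align}
 mV_i\to T_h(\cos^2s+\delta\sin^2s),
\end{align}
uniformly for $0\le s\le\pi$.

End the stroke at $s=\pi$, and attach the cold bath only while $T_h\cos^2s\le T_c/4$. During that time the limit of $mV_i$ is at most $T_c/2$. For a large enough $k$, which we now fix, Eq.~\eqref{heat} gives $Q_c=-2q$ with $q>0$.

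{\bf Step 2 (closing the cycle).} The rest of the cycle runs at $T_h$. By Theorem \ref{th:engine}, there is a stable isothermal loop of finite period $\tau_L$ with work $W_+<0$ per period, whose reverse is stable and has work $W_->0$. Let $t_L$ be any real number. After the cooling stroke, jump to the starting point of the loop. Follow the loop for a time $t_L$ if $t_L\ge0$, or its reverse for a time $|t_L|$ if $t_L<0$. Then jump back to $k\mathbb I$ and wait for a time $t_w$.

Each stage acts on the ten moments by an affine map. The maps of the first two stages are bounded uniformly in $t_L$, because both loops are stable. The last stage contracts towards the stationary state of Step 1, by a factor that is exponentially small in $t_w$ (Appendix B). We can therefore fix $t_w$ so that, for every $t_L$, the cycle is stable and its periodic state starts close enough to that stationary state to give $Q_c\le-q$.

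{\bf Step 3 (tuning the work).} The periodic state, and hence $W$, depends continuously on $t_L$. During the loop stage the moments approach the periodic state of the loop exponentially fast. Thus $W=W_\pm|t_L|/\tau_L+O(1)$ as $t_L\to\pm\infty$. Since $W_+<0<W_-$, the work takes every real value.
\end{proof}

Compared with the work-free refrigerators of \cite{liu}, this one keeps the activity constant, and its $Q_c$ includes the frictional heat produced by the active force. It is consistent with the second law. The work of the trap and of the propulsion together equals $Q_h+Q_c=W_0+\gamma\int_0^\tau\av{v_a^2}dt\ge W_0$. A COP that charges for both is therefore largest at $F=0$.

\section{Conclusions}

We have compared harmonically trapped active and passive machines at constant activity. If the activity is only an added stationary force, its contribution to the power obeys the bound \eqref{bound} for all stable protocols. For smooth spectra, it is useless for all masses and protocols exactly when $S(\omega)/\omega$ is non-increasing. The usual RT, Ornstein-Uhlenbeck and active Brownian models all satisfy this condition. They deliver less work and cool less effectively than a passive particle, even if their fuel is free.

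Tumbles that turn the velocity behave differently. In a two-dimensional anisotropic trap they give the gain \eqref{gain} at every nonzero mass, and they allow cooling without net work from the trap. The suggestion of \cite{KL} that the kind of activity matters is thus borne out. What matters is the spectrum of the force and the action of tumbles on momentum, while non-Gaussian statistics of the force play no role in the averages.

Some questions remain open. For rule II in an isotropic trap, we have treated slow cycles and weak modulation, but not fast cycles of large amplitude. We do not know whether the bound \eqref{bound} can be attained when it is positive. The refrigerator of Theorem \ref{th:fridge} has not been optimized for cooling power. Finally, Theorem \ref{th:bound} does not cover activity that is switched on and off, since the force is then not stationary.

\appendix

\section{The trace inequality}

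The following is a version of the trace minimization principle of \cite{kovac,liang}. We give a proof because our space is infinite-dimensional. Let $H$ and $J$ be the forms \eqref{forms}. Each frequency $\omega_n$ labels $d$ coordinates. List the positive frequencies with this multiplicity as $\lambda_1^+\le\lambda_2^+\le\cdots$, and the moduli of the negative ones as $\lambda_1^-\le\lambda_2^-\le\cdots$.

\begin{lemma}\label{lem}
Let $z^{(1)},\dots,z^{(l_++l_-)}$ be $J$-orthogonal, with $J=1$ on the first $l_+$ vectors and $J=-1$ on the others. Then
\[
 \sum_jH(z^{(j)})\ge\sum_{i=1}^{l_+}\lambda_i^++\sum_{i=1}^{l_-}\lambda_i^- .
\]
\end{lemma}

\begin{proof}
On the span of the $z^{(j)}$, the form $H$ is positive definite and $J$ has signature $(l_+,l_-)$. So there is a basis $y^{(i)}$ that is orthogonal for both forms, with $J(y^{(i)})=1$ for $i\le l_+$ and $-1$ otherwise. Order the first $l_+$ vectors by increasing $H$.

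Fix $i\le l_+$. The span of $y^{(1)},\dots,y^{(i)}$ contains a vector $z\ne0$ whose first $i-1$ positive-frequency coordinates vanish. For this vector $J(z)>0$ and
\[
 \lambda_i^+J(z)\le H(z)\le H(y^{(i)})\,J(z).
\]
The first inequality follows from Eq.~\eqref{forms}, and the second from the ordering. Hence $H(y^{(i)})\ge\lambda_i^+$. The same argument applied to $-J$ bounds the remaining values of $H(y^{(i)})$ from below by the $\lambda_i^-$.

Write $z^{(j)}=\sum_iU_{ij}y^{(i)}$, and let $\Sigma$ be the diagonal matrix of signs. Then $U^\dagger\Sigma U=\Sigma$. Since $U$ is square, also $U\Sigma U^\dagger=\Sigma$, and so $\sum_j|U_{ij}|^2\ge1$ for each $i$. Finally,
\[
 \sum_jH(z^{(j)})=\sum_iH(y^{(i)})\sum_j|U_{ij}|^2\ge\sum_iH(y^{(i)}).\qedhere
\]
\end{proof}

Eq.~\eqref{comb} is the case $l_\pm=n_\pm d$.

\section{Stability and slow cycles}

Write Eqs.~\eqref{moments} as $\dot Y=AY+h$. The matrix $A$ is block triangular, with blocks $(a,b)$ and $(X,C,V)$. At fixed $k_i>0$, the homogeneous equations of the two blocks give
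\begin{align}
 \frac{d}{dt}\sum_i(k_ia_i^2+mb_i^2)&=-2\sum_i(\alpha k_ia_i^2+\gamma b_i^2)-2m\beta(b_1-b_2)^2,\\
 \frac{d}{dt}\sum_i(k_i^2X_i^2+2mk_iC_i^2+m^2V_i^2)&=-4\sum_i\big[(\gamma+m\alpha)k_iC_i^2+m\gamma V_i^2\big]\nonumber\\
 &\quad-2m^2\beta(V_1-V_2)^2 .
\end{align}
The first derivative is negative definite. The second vanishes along a solution only if $C_i\equiv V_i\equiv0$, which forces $X_i\equiv0$. All eigenvalues of $A$ therefore have negative real part. The same two functions work for rule I and for the passive particle.

Now let the $k_i$ be positive, continuous and piecewise continuously differentiable functions of $t/\tau$. Let $L$ solve $A^TL+LA=-\mathbb I$ at each instant. It is uniformly positive definite and bounded, and $\dot L=O(1/\tau)$. For large $\tau$, the form $Y^TLY$ thus decays along homogeneous solutions at a rate independent of $\tau$. This proves stability.

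Let $Y_{\rm st}=-A^{-1}h$ be the stationary solution. Between jumps of the temperature, $Y-Y_{\rm st}$ obeys the homogeneous equation with the added source $-\dot Y_{\rm st}=O(1/\tau)$. It is therefore $O(1/\tau)$, apart from exponentially decaying transients after the jumps. Since $\dot k_i=O(1/\tau)$, replacing $X_i$ by its stationary value in $\frac12\sum_i\int\dot k_iX_i\,dt$ makes an error $O(1/\tau)$. The same holds for $\tilde Q$, which differs from the work of a stroke only by the potential energies at its ends.

\section{Weak modulation of an isotropic trap under rule II}

Take $k(t)=k+\epsilon\cos\Omega t$ with $k>0$. To obtain the active part, set $T=0$ in Eqs.~\eqref{moments} and sum over $i$. Use units with $m=\gamma=F=1$, and put $\rho=1+\alpha$. The stationary values are $a=1/(k+\alpha)$ and $X=\rho a/k$. For a perturbation $\delta k\propto e^{st}$, the linearized equations give $\delta a=-a\,\delta k/R$ and $\delta X=-(2a/k)\psi\,\delta k$, where
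\begin{align}
 \psi=\frac{\rho(s+2)R+k(3s+2\rho)}{RZ},\qquad
 \begin{aligned}
 R&=(s+1)(s+\alpha)+k,\\
 Z&=s(s+\rho)(s+2)+4k(s+1).
 \end{aligned}
\end{align}
Hence $W_a=-\pi\epsilon^2(a/k)\Im\psi(i\Omega)+O(\epsilon^3)$.

With $x=\Omega^2$ and $y=k+\alpha-x$, one has $-\Im\psi(i\Omega)=\Omega\,\Pi/|RZ|^2$, where
\begin{align}
 \Pi={}&\rho(y^2+\rho^2x)(4k+4\rho+\rho x)\nonumber\\
 &+k(2\rho^2-3y)\big[4k-(2+\rho)x\big]+k\rho(2y+3x)(4k+2\rho-x).
\end{align}
Split $\Pi$ into parts $\Pi_l$ homogeneous of degree $l$ in $(k,x)$:
\begin{align*}
 \Pi_3&=x(4k-x)^2+\alpha^2x(k-x)^2+\tfrac{\alpha}{2}\big[(x+k)(2x-3k)^2+k^2(x+15k)\big],\\
 \Pi_2&=(16+36\alpha+32\alpha^2)k^2-(8+13\alpha+7\alpha^2-4\alpha^3)kx+\rho^2(5+\alpha^2)x^2,\\
 \Pi_1&=4\rho^2\big[3\alpha k+(1+\alpha^2)x\big]+\rho\alpha^2(4k+\rho x),\\
 \Pi_0&=4\rho^2\alpha^2 .
\end{align*}
Comparing coefficients gives $\Pi_2\ge\rho^2(16k^2-8kx+5x^2)>0$, and the other parts are sums of non-negative terms. Thus $W_a>0$ for all sufficiently small $\epsilon\ne0$.

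\end{document}
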